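\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The inverse first-passage problem for general processes]
{The inverse first-passage problem and optimal stopping for general processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekstr\"om and Janson solved the inverse first-passage problem for Brownian motion by optimal stopping. We determine how far their theorem extends. For a c\`adl\`ag process without fixed jump times, the problem is solvable for every distribution if and only if the process almost surely crosses any given boundary that it touches. For a Markov process with this property, the distribution function of the surviving paths is the value of an optimal stopping problem of their type if and only if the process is stochastically monotone. We also prove the crossing property for non-degenerate It\^o semimartingales, without assuming a Markov property or any continuity of the coefficients.
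\end{abstract}

\maketitle

\section{Introduction}

The data of the inverse first-passage problem are a real-valued process and a distribution on the positive half-axis. The unknown is a boundary which the process first reaches at a time with that distribution. For Brownian motion, existence goes back to Anulova \cite{A}. Chen, Cheng, Chadam and Saunders \cite{CCCS} used a variational inequality to treat continuous distributions and diffusions with smooth coefficients. Ekstr\"om and Janson \cite{EJ} proved, for Brownian motion and an arbitrary distribution, that the solution is the stopping boundary of an optimal stopping problem in reversed time. Beiglb\"ock, Eder, Elgert and Schmock \cite{BEES} obtained the same solution from optimal stopping under a distribution constraint. Recently, Deng and Zhang \cite{DZ} gave a representation in reversed time for reflected Brownian motion and continuous distributions.

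The most general existence theorem known to us is due to Klump and Savov \cite{KS}. They assume that the process is quasi-left-continuous, that its marginals have no atoms, and that the hitting time of each boundary equals the time of strict passage. They verify these conditions for L\'evy processes with atomless marginals and for time-homogeneous one-dimensional diffusions with a positive $C^1$ diffusion coefficient. They also ask whether the connection with optimal stopping extends beyond Brownian motion.

This article makes three contributions. First, we give a condition which is \emph{necessary and sufficient} for the problem to be solvable for every distribution. Sufficiency is proved by the approximation of \cite{A} and \cite{KS}, with quasi-left-continuity removed. The main new point is necessity.

Second, we extend the theorem of Ekstr\"om and Janson to every stochastically monotone Markov process satisfying this condition, and we show that no other Markov process satisfying it admits such a representation. This answers the question in \cite{KS}. We follow \cite{EJ} in comparing two discrete schemes and passing to the limit. The reversed Brownian motion is replaced by a martingale in $[0,1]$, which is a form of the Siegmund dual \cite{S}. It exists without any Feller or strong Markov assumption.

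Third, we verify the condition for non-degenerate It\^o semimartingales with merely predictable coefficients, jumps included. This solves the inverse first-passage problem for diffusions with measurable coefficients, for coordinates of elliptic diffusions in $\R^d$, and for stochastic volatility models. The arguments in \cite{CCCS,EJ} that a touched boundary is crossed rest on a translation of the path, which is not available here. We argue instead that a boundary can only be touched from below at times where it is very steep, and that the process does not land on a steep graph.

We claim no novelty for the uniqueness of the hitting time. It follows from the argument of Loynes \cite{L}; see \cite[Lemma 4.4]{BEES} and \cite[Section 4]{G}. Our proof of necessity applies that argument to a randomised time.

\section{Assumptions and main results}

Throughout, $X=(X_t)_{t\ge0}$ is a real-valued process with c\`adl\`ag paths on a complete probability space, and
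\[
\P(X_t\ne X_{t-})=0\qquad\text{for each }t>0.
\]
We write $F_t(x):=\P(X_t\le x)$, and we set $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\begin{definition}
A \emph{boundary} is a lower semi-continuous function $b:(0,\infty)\to[-\infty,\infty]$. A \emph{survival distribution function} is a non-increasing, right-continuous $g:[0,\infty)\to[0,1]$ with $g(0)=1$. The boundary $b$ is a \emph{solution} for $g$ if
\[
\tau_b:=\inf\{t>0:X_t\ge b(t)\}
\]
satisfies $\P(\tau_b>t)=g(t)$ for all $t\ge0$.
\end{definition}

We identify $b$ with its \emph{barrier} $B=\{(t,x):x\ge b(t)\}$ and also write $\tau_B$ for $\tau_b$. The barriers are exactly the relatively closed subsets of $(0,\infty)\times\R$ that contain $(t,y)$ whenever they contain $(t,x)$ and $y>x$.

\begin{definition}
The process $X$ has the \emph{crossing property} if
\begin{equation}\label{cross}
\P\Bigl(\sup_{t\in I}\bigl(X_t-b(t)\bigr)=0\Bigr)=0
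\end{equation}
for every boundary $b$ and every compact interval $I\subset(0,\infty)$.
\end{definition}

We allow $I$ to be a point, so the crossing property implies that $F_t$ is continuous for $t>0$.

\begin{theorem}\label{Tsolv}
{\bf (Solvability.)}
The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has the crossing property.
\item[(ii)] There is a solution for every survival distribution function.
\item[(iii)] There is a solution for every survival distribution function that vanishes for large $t$.
\end{itemize}
If they hold, then all solutions for a given $g$ have a.s.\ the same hitting time $\tau^g$. Moreover, with
\[
u_g(t,x):=\P(X_t\le x,\ \tau^g>t),
\]
the set $\{(t,x):u_g(t,x)=g(t)\}$ is the largest barrier that is a solution for $g$.
\end{theorem}

In this generality the barrier itself need not be unique, since it may be altered in places that the surviving paths cannot reach.

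We turn to the optimal stopping problem.

\begin{definition}
$X$ is a \emph{monotone Markov process} if, for all $0<s<t$ and $x\in\R$, the conditional probability $\P(X_t\le x\mid X_r,\,r\le s)$ is a.s.\ equal to a non-increasing function of $X_s$.
\end{definition}

Let $X$ be such a process, with $F_t$ continuous for $t>0$, and put $U_t:=F_t(X_t)$. We show in Lemma~\ref{Ldual} that for $0<s\le t$ there is a unique Markov kernel $Q_{s,t}$ on $[0,1]$ with
\begin{equation}\label{Q}
\P(U_s\le p,\ U_t\le q)=\int (p\wedge z)\,Q_{s,t}(q,dz),\qquad p,q\in[0,1].
\end{equation}
Given $t>0$ and $x\in\R$, let $(Y_r)_{0\le r<t}$ be a Markov process with $Y_0=F_t(x)$ and with transition kernel $Q_{t-r',t-r}$ from time $r$ to time $r'$. By the same lemma, $Y$ exists and can be taken to be a c\`adl\`ag martingale. We call it the \emph{dual martingale} and set $Y_t:=Y_{t-}$. Define
\begin{equation}\label{v}
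v_g(t,x):=\inf_{\gamma\in\mathcal T[0,t]}
\E\bigl[g(t-\gamma)\one_{\{\gamma<t\}}+Y_t\one_{\{\gamma=t\}}\bigr].
\end{equation}
Here $\mathcal T[0,t]$ consists of the $[0,t]$-valued stopping times of a filtration in which $Y$ is Markov with these kernels, for example its natural filtration.

\begin{theorem}\label{Tstop}
{\bf (Solution by optimal stopping.)}
Let $X$ be a monotone Markov process with the crossing property, and let $g$ be a survival distribution function. Then $v_g=u_g$. Consequently,
\[
B:=\{(t,x)\in(0,\infty)\times\R:v_g(t,x)=g(t)\}
\]
is a barrier with $\P(\tau_B>t)=g(t)$ for all $t$, and it contains every other such barrier.
\end{theorem}

\begin{remark}
For Brownian motion one may take $Y_t=\one_{\{x+W_t\ge0\}}$, where $W$ is a Brownian motion; see Section~\ref{Sex}. Theorem~\ref{Tstop} then reduces to \cite[Theorems 2.3 and 2.6]{EJ}, apart from their convention at $t=0$.
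\end{remark}

By Theorem~\ref{Tsolv}, the crossing property cannot be omitted from Theorem~\ref{Tstop}. Neither can monotonicity, even if $Y$ is replaced by some other process. Indeed, any expression of the form \eqref{v}, with a filtration and a terminal pay-off that do not depend on $g$, is an infimum of affine functions of $g$, and hence concave in $g$.

\begin{theorem}\label{Tmono}
{\bf (Necessity of monotonicity.)}
Let $X$ be a Markov process with the crossing property. If $g\mapsto u_g(t,x)$ is concave for every $(t,x)$, then $X$ is monotone.
\end{theorem}

For the last result, let $X$ be an It\^o semimartingale on a filtered space satisfying the usual conditions. This means that its characteristics \cite[Section II.2]{JS}, for the truncation $z\one_{\{|z|\le1\}}$, have the form $a_t\,dt$, $\sigma_t^2\,dt$ and $\nu_t(dz)\,dt$ with $a$, $\sigma$ and $\nu$ predictable. The basic example is $dX_t=a_t\,dt+\sigma_t\,dW_t$, for which $\nu=0$.

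\begin{theorem}\label{Tito}
{\bf (It\^o semimartingales.)}
Assume that
\[
\Theta_t:=\int_0^ta_s^2\,ds+\sigma_t^2+\sigma_t^{-2}+\int(z^2\wedge1)\,\nu_t(dz)
\]
is a.s.\ bounded on bounded time intervals (the bounds may be random). Then $X$ has the crossing property. Hence the inverse first-passage problem has a solution for every $g$, with an a.s.\ unique hitting time.
\end{theorem}

Sections~\ref{Saux}--\ref{Snec} contain the proofs of Theorems~\ref{Tsolv}, \ref{Tstop} and \ref{Tmono}. Theorem~\ref{Tito} is proved in Section~\ref{Sito}, and Section~\ref{Sex} gives examples.

\section{Auxiliary results}\label{Saux}

The process $\bar X_t:=X_t\vee X_{t-}$ has upper semi-continuous paths. For a boundary $b$, let
\[
\tau_b^-:=\inf\{t>0:\bar X_t\ge b(t)\},\qquad
\tau_b^+:=\inf\{t>0:X_t>b(t)\}.
\]
Then $\tau_b^-\le\tau_b\le\tau_b^+$, and all three are measurable by the d\'ebut theorem. By semi-continuity and right-continuity,
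\begin{equation}\label{in}
\bar X_{\tau_b^-}\ge b(\tau_b^-),\qquad X_{\tau_b}\ge b(\tau_b),\qquad X_{\tau_b^+}\ge b(\tau_b^+)
\end{equation}
whenever the time in question lies in $(0,\infty)$.

The first lemma is a two-sided variant of the landmark points of \cite{CCCS}; related facts are used in \cite{KS}.

\begin{lemma}\label{LD}
For every boundary $b$ there is a countable set $D_b\subset(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] If $t\notin D_b$ and $b(t)<\infty$, then $t$ can be approached from each side by points $s_n\in D_b$ with $b(s_n)\to b(t)$.
\item[(b)] On the almost sure event that $X$ is continuous at every point of $D_b$, we have, for every open interval $J\subseteq(0,\infty)$,
\begin{equation}\label{sup}
\sup_J(\bar X-b)=\sup_{J\cap D_b}(X-b).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For rationals $0<p<q$ and $r$, the set $K=\{s\in[p,q]:b(s)\le r\}$ is compact. Let $D_b$ consist of the minima and maxima of those sets $K$ that are non-empty. If $t\notin D_b$, $p<t<q$ and $r>b(t)$, then $t\in K$, so $\min K<t<\max K$. Letting $p\uparrow t$, $q\downarrow t$ and $r\downarrow b(t)$, and using lower semi-continuity, we obtain (a).

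If $t\in J\setminus D_b$ and $b(t)<\infty$, then (a) shows that $X_{t-}-b(t)$ and $X_t-b(t)$ are both at most the right-hand side of \eqref{sup}. If $t\in D_b$, then $\bar X_t=X_t$. This proves (b).
\end{proof}

\begin{lemma}\label{Lpm}
If $X$ has the crossing property, then $\tau_b^-=\tau_b^+$ a.s.\ for every boundary $b$. Conversely, $X$ has the crossing property if $\tau_b^-=\tau_b^+$ a.s.\ for every boundary that equals $\infty$ for small $t$ and $-\infty$ for large $t$.
\end{lemma}

\begin{proof}
If $\tau_b^-<\tau_b^+$, there are a time $t$ with $\bar X_t\ge b(t)$ and rationals $p,q$ with $0<p<t<q<\tau_b^+$. Then $\sup_{[p,q]}(X-b)$ is at most $0$, and by \eqref{sup} it is a.s.\ at least $0$. Under \eqref{cross} this has probability zero for each pair $p,q$.

For the converse, let $b$ and $I=[p,q]$ be given. Redefine $b$ outside $I$ to be $-\infty$ on $[q+1,\infty)$ and $\infty$ elsewhere. If $\sup_I(X-b)=0$, then $\tau_b^+=q+1$. On the other hand $\tau_b^-\le q$, since $\bar X-b$ attains its supremum on $I$.
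\end{proof}

The next lemma is the argument of Loynes \cite{L} in the form that we need.

\begin{lemma}\label{LL}
Let $\theta$ and $\rho$ be random times with the same law $\mu$ on $(0,\infty]$, and let $S\subseteq(0,\infty)$ be a Borel set. Suppose that a.s.
\[
\theta<\rho\implies\theta\in S,\qquad \rho<\theta\implies\rho\notin S.
\]
Then $\theta=\rho$ a.s.
\end{lemma}

\begin{proof}
The time $\eta:=\theta\wedge\rho$ equals $\theta$ if $\eta\in S$, and equals $\rho$ otherwise. Thus, for Borel sets $A\subseteq(0,\infty]$,
\[
\P(\eta\in A)\le\P(\theta\in A\cap S)+\P(\rho\in A\setminus S)=\mu(A).
\]
Both sides are probability measures in $A$, so $\eta$ has law $\mu$. Since $\eta\le\theta$ and $\eta\le\rho$, the three times agree a.s.
\end{proof}

\begin{proposition}\label{Prec}
Let $b$ be a solution for $g$. Then $\tau_c=\tau_b$ a.s.\ for every other solution $c$, so $\tau^g$ and $u_g$ are well defined. If $X$ has the crossing property, then $B_*:=\{(t,x):u_g(t,x)=g(t)\}$ is the largest barrier that is a solution for $g$.
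\end{proposition}

\begin{proof}
If $\tau_b<\tau_c$, then $b(\tau_b)\le X_{\tau_b}<c(\tau_b)$, and the same holds with $b$ and $c$ interchanged. Lemma~\ref{LL} with $S=\{b<c\}$ gives $\tau_b=\tau_c$ a.s.

The set $B_*$ is the zero set of $(t,x)\mapsto\P(X_t>x,\ \tau_b>t)$. This function is non-increasing in $x$. It is lower semi-continuous by Fatou's lemma, since $X$ has no fixed jump times. Hence $B_*$ is a barrier; let $b_*$ be its boundary. As $X_t<b(t)$ on $\{\tau_b>t\}$, we have $b_*\le b$, and likewise $b_*\le c$. In particular $\tau_{b_*}\le\tau_b$.

For each fixed $t$ we have $X_t\le b_*(t)$ a.s.\ on $\{\tau_b>t\}$. Apply this to the countably many $t\in D_{b_*}$ and use \eqref{sup} with $J=(0,\tau_b)$. It follows that $\tau_{b_*}^+\ge\tau_b$ a.s. By Lemma~\ref{Lpm}, $\tau_{b_*}=\tau_b$ a.s.
\end{proof}

\section{The discrete problems}\label{Sdisc}

In this section $F_t$ is continuous for all $t>0$. Thus $U_t$ is uniform on $[0,1]$, and $X_t$ is a.s.\ a non-decreasing function of $U_t$. Also, for $x\in[-\infty,\infty]$, the events $\{X_t<x\}$, $\{X_t\le x\}$ and $\{U_t\le F_t(x)\}$ agree a.s.

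\subsection{The discrete inverse first-passage problem}\label{SSinv}

Let $g$ be a survival distribution function that is constant on each of $[s_0,s_1),\dots,[s_N,\infty)$, where $0=s_0<\dots<s_N$. Set $b=\infty$ outside $\{s_1,\dots,s_N\}$ and $A_0=\Omega$. For $k=1,\dots,N$, choose $b(s_k)\in[-\infty,\infty]$ such that
\[
A_k:=A_{k-1}\cap\{X_{s_k}<b(s_k)\}
\]
has probability $g(s_k)$. This is possible because $x\mapsto\P(A_{k-1},\,X_{s_k}<x)$ is continuous and runs from $0$ to $g(s_{k-1})$. Then $A_k=\{\tau_b>s_k\}$, and $b$ is a solution for $g$.

\subsection{The dual martingale}

We construct the Siegmund dual \cite{S} on the quantile scale. The martingale property that appears on this scale is analogous to that of the measure of an evolving set \cite{MP}.

\begin{lemma}\label{Ldual}
Let $X$ be a monotone Markov process. For $0<s\le t$ there is a unique Markov kernel $Q_{s,t}$ satisfying \eqref{Q}. For every event $A$ determined by $(X_r)_{r\le s}$,
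\begin{equation}\label{dual}
\P(A,\ U_t\le q)=\int\P(A,\ U_s\le z)\,Q_{s,t}(q,dz).
\end{equation}
The process $Y$ exists and has a version that is a c\`adl\`ag martingale.
\end{lemma}

\begin{proof}
We have $\P(U_t\le q\mid X_r,\,r\le s)=h(U_s)$ for a non-increasing $h$ with values in $[0,1]$. Let $Q_{s,t}(q,\cdot)$ be the probability measure on $[0,1]$ that gives mass $h(p)$ to $[p,1]$ for a.e.\ $p$. Fubini's theorem yields \eqref{dual}, and $A=\{U_s\le p\}$ yields \eqref{Q}.

The constants and the functions $z\mapsto p\wedge z$ span a dense subspace of $C[0,1]$, so \eqref{Q} determines $Q_{s,t}(q,\cdot)$. If $s_n\to s>0$, then $X_{s_n}\to X_s$ a.s., hence $F_{s_n}\to F_s$ uniformly, and hence $U_{s_n}\to U_s$ a.s. The left-hand side of \eqref{Q} is therefore continuous in $(s,q)$. It follows that $Q_{s,t}(q,\cdot)$ is weakly continuous in $(s,q)\in(0,t]\times[0,1]$; in particular, it is a kernel.

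For $0<r\le s$, take $A=\{U_r\le p\}$ in \eqref{dual} and use \eqref{Q} on both sides. This gives the Chapman--Kolmogorov equation
\[
Q_{r,t}(q,\cdot)=\int Q_{r,s}(z,\cdot)\,Q_{s,t}(q,dz),
\]
so $Y$ exists. Taking $A=\Omega$ gives $\int z\,Q_{s,t}(q,dz)=q$, so $Y$ is a martingale. By weak continuity, $\E Y_r^2$ is continuous in $r\in[0,t)$. Thus the martingale $Y$ is continuous in $L^2$, and it has a c\`adl\`ag version.
\end{proof}

\subsection{The discrete optimal stopping problem}

\begin{proposition}\label{Pdisc}
If $X$ is a monotone Markov process and $g$ is as in Section~\ref{SSinv}, then $u_g=v_g$.
\end{proposition}

\begin{proof}
Fix $(t,x)$. Adding $t$ to the points $s_k$ if necessary, with $b(t)=\infty$, we may assume that $t=s_m$. Put $w_k(z):=\P(A_k,\ U_{s_k}\le z)$, so that $u_g(t,x)=w_m(F_t(x))$. With $\beta:=F_{s_k}(b(s_k))$,
\[
w_k(z)=\P(A_{k-1},\ U_{s_k}\le z\wedge\beta)=g(s_k)\wedge\P(A_{k-1},\ U_{s_k}\le z).
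\]
Hence $w_1(z)=g(s_1)\wedge z$, and for $k\ge2$, \eqref{dual} gives
\begin{equation}\label{rec}
w_k(z)=g(s_k)\wedge\int w_{k-1}(y)\,Q_{s_{k-1},s_k}(z,dy).
\end{equation}

In \eqref{v}, round $\gamma$ up to the set $\{t-s_m,\dots,t-s_1,t\}$. The result is again a stopping time. If $t-\gamma\ge s_1$ or $\gamma=t$, the pay-off is unchanged. If $0<t-\gamma<s_1$, it changes from $1$ to $Y_t\le1$. So it suffices to consider stopping times with values in this finite set. Since $Y$ is a martingale, the value at time $t-s_1$ is $g(s_1)\wedge Y_{t-s_1}=w_1(Y_{t-s_1})$. By backward induction and \eqref{rec}, the value at time $t-s_k$ is $w_k(Y_{t-s_k})$. For $k=m$ we obtain $v_g(t,x)=w_m(F_t(x))$.
\end{proof}

\section{The general case}\label{Sgen}

Assume that $X$ has the crossing property, and let $g$ be any survival distribution function. The functions $g_n:=\lceil ng\rceil/n$ are of the type in Section~\ref{SSinv}, and $|g_n-g|\le1/n$. Let $b_n$ be a solution for $g_n$ and write $\tau_n:=\tau_{b_n}$. The following compactness argument is adapted from \cite{A,KS}.

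\begin{proposition}\label{Pconv}
There is a solution $b$ for $g$ such that, along a subsequence, $\tau_n\to\tau_b$ in probability in $[0,\infty]$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $m(J):=\lim_n(\inf_Jb_n)$ exists in $[-\infty,\infty]$ for every open interval $J$ with positive rational endpoints. Define $b(t):=\sup\{m(J):J\ni t\}$. Each set $\{b>r\}$ is a union of open intervals, so $b$ is a boundary.

We first show that $\limsup_n\tau_n\le\tau_b^+$ a.s. Let $q>\tau_b^+$. By \eqref{sup}, there is $s\in D_b\cap(0,q)$ with $X_s>b(s)$. Choose $r$ with $b(s)<r<X_s$. Since $X$ is continuous at $s$, there is a rational interval $J$ with $s\in J\subset(0,q)$ on which $X>r$. As $m(J)\le b(s)<r$, for all large $n$ the function $b_n$ takes a value below $r$ in $J$. For these $n$ we have $\tau_n<q$.

Next, suppose that $\tau_{n_k}(\omega)\to t\in(0,\infty)$ along some subsequence, which may depend on $\omega$. For every rational interval $J\ni t$, \eqref{in} gives
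\[
\bar X_t\ge\limsup_kX_{\tau_{n_k}}\ge\limsup_kb_{n_k}(\tau_{n_k})\ge m(J).
\]
Thus $\bar X_t\ge b(t)$, and $t\ge\tau_b^-$.

By Lemma~\ref{Lpm}, a.s.\ every limit point of $(\tau_n)$ is therefore either $0$ or $\tau_b$. If $d$ is a metric for $[0,\infty]$ and $\epsilon,\eta>0$, it follows that
\[
\limsup_n\P\bigl(d(\tau_n,\tau_b)>\epsilon\bigr)\le\limsup_n\P(\tau_n\le\eta)=1-g(\eta).
\]
Letting $\eta\downarrow0$ proves convergence in probability. Hence $\P(\tau_b>t)=\lim_ng_n(t)=g(t)$ for all but countably many $t$, and then for all $t\ge0$ by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstop}]
Work along the subsequence in Proposition~\ref{Pconv} and fix $(t,x)$. Convergence in probability gives $\P(\tau_b>t\ge\tau_n)\to0$. Since also $\P(\tau_n>t)\to\P(\tau_b>t)$, the symmetric difference of $\{\tau_n>t\}$ and $\{\tau_b>t\}$ has probability tending to zero. Hence $u_{g_n}(t,x)\to u_g(t,x)$. By \eqref{v}, $|v_{g_n}-v_g|\le1/n$, and by Proposition~\ref{Pdisc}, $u_{g_n}=v_{g_n}$. Thus $u_g=v_g$. The assertions about $B$ follow from Proposition~\ref{Prec}.
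\end{proof}

\section{Necessity of the conditions}\label{Snec}

\begin{proof}[Proof of Theorem~\ref{Tsolv}]
Propositions~\ref{Pconv} and \ref{Prec} give (i)$\Rightarrow$(ii) and the final assertions, and (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). Let $b$ be a boundary that equals $\infty$ for small $t$ and $-\infty$ for large $t$. Then $\tau_b^-$, $\tau_b$ and $\tau_b^+$ take values in a compact subset of $(0,\infty)$. By Lemma~\ref{Lpm}, it suffices to show that they agree a.s.

\smallskip\noindent
\emph{Claim 1:} $\tau_b=\tau_b^+$ a.s.

Toss a fair coin independently of $X$, and let $\theta$ be $\tau_b$ or $\tau_b^+$ according to the outcome. By (iii), there is a boundary $c$ such that $\tau_c$ has the same law as $\theta$. We have $X\le b$ on $(0,\theta)$ and $X<c$ on $(0,\tau_c)$. Together with \eqref{in}, this gives
\begin{align*}
\theta<\tau_c&\implies b(\theta)\le X_\theta<c(\theta),\\
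\tau_c<\theta&\implies c(\tau_c)\le X_{\tau_c}\le b(\tau_c).
\end{align*}
Lemma~\ref{LL} with $S=\{b<c\}$ shows that $\theta=\tau_c$ a.s. The coin is independent of $(\tau_b,\tau_b^+,\tau_c)$, so both $\tau_b$ and $\tau_b^+$ equal $\tau_c$ a.s.

\smallskip\noindent
\emph{Claim 2:} $\tau_b^-=\tau_b$ a.s.

Now let $\theta:=\tau_b^-$, and choose $c$ such that $\tau_c$ has the law of $\theta$. By \eqref{sup}, a.s.\ $\bar X\le c$ on $(0,\tau_c)$. Hence
\begin{align*}
\theta<\tau_c&\implies b(\theta)\le\bar X_\theta\le c(\theta),\\
\tau_c<\theta&\implies c(\tau_c)\le X_{\tau_c}<b(\tau_c).
\end{align*}
Lemma~\ref{LL}, this time with $S=\{b\le c\}$, gives $\theta=\tau_c$ a.s.

If $\theta\in D_c$, then a.s.\ $X_{\theta-}=X_\theta$. If $\theta\notin D_c$, then $c(\theta)\le X_\theta<\infty$, and Lemma~\ref{LD}(a) provides $s_n\uparrow\theta$ with $X_{s_n}<c(s_n)\to c(\theta)$. So $X_{\theta-}\le X_\theta$ in both cases. Thus $X_\theta=\bar X_\theta\ge b(\theta)$, which means that $\tau_b\le\theta$.
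\end{proof}

The next proof uses the standard fact that stochastic monotonicity corresponds to concavity of a copula in one variable; see for example \cite{SS}.

\begin{proof}[Proof of Theorem~\ref{Tmono}]
Fix $0<s<t$ and $x$. For $p\in[0,1]$ let $g_p:=\one_{[0,s)}+p\one_{[s,\infty)}$. By Section~\ref{SSinv},
\[
u_{g_p}(t,x)=\P(U_s\le p,\ X_t\le x)=\int_0^p\P(X_t\le x\mid U_s=z)\,dz.
\]
Since $p\mapsto g_p$ is affine, this is a concave function of $p$. The integrand therefore agrees a.e.\ with a non-increasing function $h$. By the Markov property, $\P(X_t\le x\mid X_r,\,r\le s)=h(F_s(X_s))$ a.s.
\end{proof}

\section{The crossing property for It\^o semimartingales}\label{Sito}

\subsection{Reduction to martingales}

It suffices to prove \eqref{cross} when $M:=X-X_0$ is a locally square-integrable martingale whose continuous martingale part $M^c$ satisfies
\begin{equation}\label{ell}
\lambda\,dt\le d\langle M^c\rangle_t\le d\langle M\rangle_t\le dt
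\end{equation}
for a constant $\lambda>0$.

To see this, let $X$ be as in Theorem~\ref{Tito}, let $I\subset(0,T]$ and let $m\ge1$. Remove from $X$ its jumps of modulus greater than $m$, and call the result $X'$. Adjoin an independent Brownian motion $W$, put $H_t:=\one_{\{\Theta_t\le m,\ t\le T\}}$, and define
\[
X^m:=X_0+\int H\,dX'+\int(1-H)\,dW.
\]
On the event that $\Theta\le m$ and $|\Delta X|\le m$ throughout $[0,T]$, we have $X^m=X$ on $[0,T]$ a.s. These events increase to an event of probability one, so it is enough to treat $X^m$.

The continuous martingale part of $X^m$ has variance rate in $[1/m,m]$, and the compensated jumps have variance rate at most $m^3$. The drift $\alpha$ satisfies $\int_0^\infty\alpha_t^2\,dt\le2m+2m^4T$. By Novikov's criterion and Girsanov's theorem \cite[III.3.24]{JS}, an equivalent change of measure removes the drift and leaves the other two characteristics unchanged. Dividing the process and the boundary by a constant gives \eqref{ell}.

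For the rest of the section we assume \eqref{ell}. If $\Gamma$ is a predictable set whose sections a.s.\ have Lebesgue measure zero, then
\begin{equation}\label{nojump}
\E\sum_{t}\one_\Gamma(t)(\Delta X_t)^2\le\E\int\one_\Gamma\,d\langle M\rangle=0,
\end{equation}
so a.s.\ $X$ has no jumps in $\Gamma$.

\begin{lemma}\label{Lpush}
There is $\delta>0$ such that, for every stopping time $\theta$ and every $s>0$,
\[
\P\bigl(X_s-X_\theta>4\sqrt{s-\theta}\bigm|\F_\theta\bigr)\ge\delta
\qquad\text{a.s.\ on }\{\theta<s\}.
\]
\end{lemma}

\begin{proof}
Write $h=s-\theta$ and $d\langle M^c\rangle_t=\sigma_t^2\,dt$. Let
\[
N:=\int 6h^{-1/2}\sigma_t^{-2}\one_{\{\theta<t\le s\}}\,dM^c_t,
\qquad Z:=\exp\bigl(N_s-\tfrac12\langle N\rangle_s\bigr).
\]
Then $\langle N\rangle_s\le36/\lambda$, so $\E[Z\mid\F_\theta]=1$ and $\E[Z^2\mid\F_\theta]\le e^{36/\lambda}$. Under $d\tilde\P=Z\,d\P$, the process $M-\langle M,N\rangle$ is a martingale with the same predictable bracket $\langle M\rangle$, because $N$ is continuous. On $\{\theta<s\}$, the increment $X_s-X_\theta$ thus has conditional $\tilde\P$-mean $6\sqrt h$ and conditional variance at most $h$. For the event $A$ in the statement, the Chebyshev and Cauchy--Schwarz inequalities give
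\[
(3/4)^2\le\tilde\P(A\mid\F_\theta)^2\le e^{36/\lambda}\,\P(A\mid\F_\theta).\qedhere
\]
\end{proof}

\subsection{Steep graphs}

A continuous function $f:K\to\R$ on a non-empty compact set $K\subset(0,\infty)$ is called \emph{steep} if
\begin{equation}\label{steep}
f(t)-f(s)\ge4\sqrt{t-s}\qquad\text{for all }s<t\text{ in }K.
\end{equation}
The \emph{cells of level $n$} are the non-empty sets $f^{-1}([i2^{-n},(i+1)2^{-n}])$, $i\in\mathbb Z$. They are compact and cover $K$. Their number is at most $C2^n$, where $C$ depends only on $f$, and by \eqref{steep} each has diameter at most $4^{-n}$. In particular $K$ has Lebesgue measure zero. By \eqref{nojump}, a.s.\ $X$ is continuous at every point of $K$.

We first show that $X$ cannot approach a steep graph quickly on all small scales. For Brownian motion, sharp results of this kind are due to Davis \cite{D}.

\begin{lemma}\label{Lslow}
Let $f:K\to\R$ be steep. Almost surely, for every $t\in K$ with $X_t=f(t)$, there are rationals $q<t$ arbitrarily close to $t$ such that $X_q>f(t)-4\sqrt{t-q}$.
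\end{lemma}

\begin{proof}
Fix an integer $k\ge1$ with $2\cdot4^{-k}<\min K$. Call $t\in K$ \emph{bad} if $X_t=f(t)$ and
\[
X_s\le f(t)-4\sqrt{t-s}\qquad\text{for all }s\in[t-2\cdot4^{-k},t].
\]
By right-continuity, it suffices to show for each such $k$ that a.s.\ no point is bad.

Let $n>k$, $r:=2^{-n}$ and $m:=n-k$. Consider a cell of level $n$ with minimum $T$. For $0\le j\le m$ put
\[
s_j:=T-4^jr^2,\qquad Z_j:=f(T)+r-X_{s_j},\qquad \ell_j:=2^{j+2}r.
\]
Suppose that the cell contains a bad point $t$. Then $T\le t\le T+r^2$ and $f(T)\le f(t)\le f(T)+r$, and all $s_j$ lie in $[t-2\cdot4^{-k},t]$. Consequently
\[
Z_j\ge f(t)-X_{s_j}\ge4\sqrt{T-s_j}=\ell_j,\qquad 0\le j\le m.
\]
Moreover $t\in[s_0,s_0+2r^2]$ and $X_t-X_{s_0}\ge Z_0-r\ge\frac34Z_0$. By Doob's inequality, applied conditionally on $\F_{s_0}$, the probability that the cell contains a bad point is at most $4r^2e_0$, where
\[
e_j:=\E\bigl[Z_j^{-2};\ Z_i\ge\ell_i\text{ for }j\le i\le m\bigr].
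\]

For $y\ge\ell>0$ and $z\in\R$ we have
\begin{equation}\label{taylor}
z^{-2}\one_{\{z\ge\ell\}}\le\frac1{y^2}-\frac{2(z-y)}{y^3}+\frac{3(z-y)^2}{\ell^2y^2}.
\end{equation}
Indeed, if $z<\ell$, then all three terms on the right are positive. If $z\ge\ell$, then
\[
\frac1{z^2}-\frac1{y^2}+\frac{2(z-y)}{y^3}
=\frac{(z-y)^2}{y^2}\Bigl(\frac1{z^2}+\frac2{yz}\Bigr)\le\frac{3(z-y)^2}{\ell^2y^2}.
\]
Apply \eqref{taylor} with $y=Z_{j+1}$, $z=Z_j$ and $\ell=\ell_j$. Given $\F_{s_{j+1}}$, the increment $Z_j-Z_{j+1}$ has mean zero and variance at most $s_j-s_{j+1}=3\ell_j^2/16$. Hence $e_j\le\frac{25}{16}e_{j+1}$. Also $e_m\le\ell_m^{-2}\le4^k$.

Summing over the cells, the probability that there is a bad point is at most
\[
C2^n\cdot4\cdot4^{-n}\Bigl(\frac{25}{16}\Bigr)^n4^k=4^{k+1}C\Bigl(\frac{25}{32}\Bigr)^n.
\]
This tends to zero as $n\to\infty$.
\end{proof}

\begin{proposition}\label{Psteep}
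Let $f:K\to\R$ be steep, and let $\rho:=\inf\{t\in K:X_t\ge f(t)\}$. Then the event $A:=\{\rho<\infty,\ X_\rho=f(\rho)\}$ has probability zero.
\end{proposition}

\begin{proof}
Discarding a null set, we assume that $X$ is continuous at every point of $K$. Then $\rho$ is the d\'ebut of the predictable set $\{t\in K:X_{t-}\ge f(t)\}$, which has compact sections and so contains the graph of $\rho$. Hence $\rho$ is a predictable time \cite[I.2.13]{JS}. Moreover $A\in\F_{\rho-}$, since $X_\rho=X_{\rho-}$ when $\rho<\infty$. Let $N$ be the c\`adl\`ag martingale $N_t=\P(A\mid\F_t)$. At a predictable time, $N_{\rho-}=\E[N_\rho\mid\F_{\rho-}]$ on $\{\rho<\infty\}$ \cite[I.2.27]{JS}. Therefore
\begin{equation}\label{one}
N_{\rho-}=1\qquad\text{a.s.\ on }A.
\end{equation}

For a rational $q\in(0,\max K]$, let $q^*:=\min(K\cap[q,\infty))$ and
\[
G_q:=\bigl\{\rho>q,\ f(q^*)-X_q\le4\sqrt{q^*-q}\bigr\}\in\F_q.
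\]
If $q^*=q$, then $G_q$ is empty. Otherwise, suppose that $G_q$ occurs and that $X_{q^*}-X_q>4\sqrt{q^*-q}$. Then $\rho=q^*$ and $X_\rho>f(\rho)$, so $A$ fails. By Lemma~\ref{Lpush},
\begin{equation}\label{less}
N_q\le1-\delta\qquad\text{a.s.\ on }G_q.
\end{equation}

Almost surely on $A$, Lemma~\ref{Lslow} provides rationals $q\uparrow\rho$ with $q<\rho$ and $X_q>f(\rho)-4\sqrt{\rho-q}$. For these we have $q^*\le\rho$, and \eqref{steep} gives
\[
f(q^*)-X_q<4\sqrt{\rho-q}-4\sqrt{\rho-q^*}\le4\sqrt{q^*-q}.
\]
Thus $G_q$ occurs for each of them, and \eqref{less} yields $N_{\rho-}\le1-\delta$ a.s.\ on $A$. In view of \eqref{one}, $\P(A)=0$.
\end{proof}

Taking $K$ to be a single point shows that $X_t$ has no atoms for $t>0$.

\subsection{General boundaries}

\begin{proof}[Proof of Theorem~\ref{Tito}]
Let $G:=\{\sup_I(X-b)=0\}$. We may assume that $b=\infty$ outside $I$. We may also assume that $b>-\infty$ everywhere, since otherwise $G$ is empty. Write $\tau=\tau_b$ and $\tau^+=\tau_b^+$. Both are stopping times, and $\tau^+=\infty$ on $G$.

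\smallskip\noindent
\emph{Claim 1:} Almost surely on $G$, $\tau<\infty$ and $X_\tau=b(\tau)$.

Since the variables $X_{t-}$ have no atoms, Fubini's theorem shows that the predictable set $\{t:X_{t-}=b(t)\}$ a.s.\ has Lebesgue measure zero. By \eqref{nojump}, $X$ does not jump there. Almost surely on $G$ we have $\bar X\le b$ by \eqref{sup}, with equality at some $t\in I$ by upper semi-continuity. At that time $X_t=b(t)$ or $X_{t-}=b(t)$, and the second alternative implies the first. So $\tau\in I$, and $X_\tau=b(\tau)$ by \eqref{in}.

\smallskip
For $m\ge1$, let $S_m$ be the Borel set of all $t\in I$ such that $b(t)<\infty$ and
\begin{equation}\label{Sm}
b(s)\ge b(t)+4\sqrt{s-t}\qquad\text{for all }s\in D_b\cap(t,t+1/m).
\end{equation}
By Lemma~\ref{LD}(a), the inequality then holds for all $s\in(t,t+1/m)$.

\smallskip\noindent
\emph{Claim 2:} Almost surely on $G$, $\tau\in\bigcup_mS_m$.

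Let $G'\in\F_\tau$ be the event that $\tau<\infty$, $X_\tau=b(\tau)$ and $\tau\notin\bigcup_mS_m$. Fix $m$ and an enumeration of $D_b$. On $G'$, let $\xi$ be the first element of $D_b$ that lies in $(\tau,\tau+1/m)$ and satisfies $b(\xi)<b(\tau)+4\sqrt{\xi-\tau}$. It is $\F_\tau$-measurable and takes countably many values. If $X_\xi-X_\tau>4\sqrt{\xi-\tau}$, then $X_\xi>b(\xi)$. Applying Lemma~\ref{Lpush} on each event $\{\xi=s\}$, we find
\[
\P(\tau^+\le\tau+1/m\mid\F_\tau)\ge\delta\qquad\text{a.s.\ on }G'.
\]
Letting $m\to\infty$ gives $\P(\tau^+=\tau\mid\F_\tau)\ge\delta$ on $G'$. But $\{\tau^+=\tau\}\in\F_\tau$, so $\tau^+=\tau<\infty$ a.s.\ on $G'$. Hence $\P(G\cap G')=0$, and Claim 2 follows from Claim 1.

\smallskip\noindent
\emph{Claim 3:} $\P(G)=0$.

Suppose not. By Claim 2, the measure $\P(G,\ \tau\in\cdot\,)$ charges $S_m\cap J$ for some $m$ and some interval $J$ of length less than $1/m$. By Lusin's theorem, it charges a compact set $K\subseteq S_m\cap J$ such that $f:=b|_K$ is continuous. The function $f$ is steep, by \eqref{Sm} and the sentence following it. Almost surely on $G\cap\{\tau\in K\}$, the time $\rho$ of Proposition~\ref{Psteep} equals $\tau$, and $X_\rho=f(\rho)$ by Claim 1. This contradicts Proposition~\ref{Psteep}.
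\end{proof}

\section{Examples}\label{Sex}

\subsection{L\'evy processes}

Let $X=X_0+L$, where $L$ is a L\'evy process independent of $X_0$, and assume that $F_t$ is continuous for $t>0$. As observed in \cite{EJ} for Brownian motion, $\sup_{[p,q]}(X-b)$ is the sum of $X_p$ and an independent variable, so \eqref{cross} holds; existence in this case is due to \cite{KS}. The process is monotone Markov, and
\[
\P(U_s\le p,\ X_t\le x)=\E\bigl[p\wedge F_s(x-L_{t-s})\bigr].
\]
By \eqref{Q}, $Q_{s,t}(F_t(x),\cdot)$ is the law of $F_s(x-L_{t-s})$. We may therefore take $Y_r=F_{t-r}(x-L_r)$ in the filtration of $L$. This martingale is closed by $F_0(x-L_t)$, and Theorem~\ref{Tstop} holds with
\[
v_g(t,x)=\inf_{\gamma\in\mathcal T[0,t]}
\E\bigl[g(t-\gamma)\one_{\{\gamma<t\}}+F_0(x-L_t)\one_{\{\gamma=t\}}\bigr].
\]
For $X_0=0$ and $L=-W$, this is the problem of Ekstr\"om and Janson.

\subsection{Diffusions and stochastic volatility}

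Let $X$ be a non-exploding solution of
\[
dX_t=a(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,
\]
where $a$, $\sigma$ and $1/\sigma$ are measurable and locally bounded on $[0,\infty)\times\R$. Theorem~\ref{Tito} applies. If $X$ belongs to a strong Markov family of solutions, it is also monotone: two independent copies cannot change order without meeting, and they may be merged when they meet. Theorem~\ref{Tstop} then gives the barrier for every $g$.

Theorem~\ref{Tito} also applies to $dX_t=a_t\,dt+\sigma_t\,dW_t$ whenever $a$ is locally bounded and $\sigma$ is positive, continuous and adapted. For instance, $\sigma$ may be the exponential of a rough Gaussian process correlated with $W$.

The lower bound on $\sigma$ cannot be dropped, even if the marginals have no atoms. Let $X$ be $W$ stopped when it first meets the line $b(t)=1+t$. Each $F_t$ with $t>0$ is continuous, but $\sup_{[1,2]}(X-b)=0$ with positive probability. By Theorem~\ref{Tsolv}, some $g$ has no solution.

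\subsection{Other processes}

A continuous Gaussian process has the crossing property if and only if $\operatorname{Var}X_t>0$ for all $t>0$. This is the classical absence of tangencies, cf.\ \cite{Y}, and we recall the argument for sufficiency. Given $s>0$, the continuous function $k(t):=\operatorname{Cov}(X_t,X_s)/\operatorname{Var}X_s$ is at least $1/2$ near $s$. The process $X-kX_s$ is independent of $X_s$. Given this process, the supremum of $X-b$ over a small interval at $s$ is either infinite or a strictly increasing function of $X_s$, so it is a.s.\ non-zero. Any $I$ is a finite union of such intervals. In particular, Theorem~\ref{Tsolv} applies to fractional Brownian motion with any Hurst index.

Finally, quasi-left-continuity is not necessary for solvability. Let $X_t=\xi+W_t+\one_{\{t\ge T\}}$, where $T$ is the first time that $W$ hits $1$ and $\xi$ is an independent standard normal variable. Conditioning on $W$ proves \eqref{cross}, although $X$ jumps at the predictable time $T$.

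\end{document}
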